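\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\dn}{\downarrow}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\gfloor}[1]{\lfloor #1\rfloor_\Gamma}
\newcommand{\gceil}[1]{\lceil #1\rceil_\Gamma}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Fair Shares: Optimal Domination in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A share promises each of $n$ agents a value that depends only on her own valuation and on $n$. For additive valuations over indivisible goods, Babaioff and Feige [2022] constructed a share that is feasible, self-maximizing, polynomial-time computable and $\frac{2n}{3n-1}$-dominating, and asked for the best possible ratio. No feasible share can beat $\alpha_n$, the largest fraction of the maximin share (MMS) that can always be given to all $n$ agents.

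We show that this bound is met exactly. For every fixed $n\ge3$ we present a feasible, self-maximizing and $\alpha_n$-dominating share that is computed with $O(m\log m)$ operations on $m$ goods. (For $n=2$ no such polynomial-time share exists, unless $\mathrm{P}=\mathrm{NP}$.) When $n$ is part of the input, we present for every $\epsilon>0$ a feasible, self-maximizing and polynomial-time share that is $\min\{\alpha_n,1-\epsilon\}$-dominating for all $n$. Hence the best ratio that holds for all $n$ is exactly $\inf_n\alpha_n$. In both cases, acceptable allocations are found in polynomial time. The main tool is a surplus theorem: on top of $\alpha_n$ times her MMS, every agent can be given twice the value of her $K$-th best good, where $K$ depends only on $n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

When indivisible goods are divided without money, one way to make fairness precise is to promise every agent some value in advance, whatever the preferences of the others turn out to be. Such a promise is called a \emph{share}. The most studied one is the maximin share (MMS) of Budish~\cite{Bud11}, the value that an agent secures by splitting the goods into $n$ bundles and keeping the worst. Even for additive valuations, which are the subject of this paper, it has two shortcomings. It cannot always be given to all agents at once~\cite{KPW18}, and it is NP-hard to compute.

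Babaioff and Feige~\cite{BF22} proposed a list of requirements that a substitute should meet, and asked how much value must be given up in order to meet them. We show that nothing has to be given up beyond what the existence of allocations already forces.

\subsection{What a Share Should Satisfy}\label{sec:requirements}

Call a bundle \emph{acceptable} for a valuation if it is worth at least the share. The requirements of~\cite{BF22} are as follows (see Section~\ref{sec:model} for formal definitions).

\begin{itemize}
\item \emph{Feasibility.} In every instance, all agents can receive acceptable bundles simultaneously.
\item \emph{Polynomial-time computability.} An agent can calculate her share efficiently, and thus check that she received it.
\item \emph{Self maximization.} An agent who judges a report by the worst bundle that it makes acceptable does best by reporting her true valuation.
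\end{itemize}

A share is \emph{$\rho$-dominating} if it is always at least $\rho$ times every feasible share, or equivalently, at least $\rho$ times the MMS. The main positive result of Babaioff and Feige~\cite[Theorem~3]{BF22} is a share that meets all three requirements and is $\frac{2n}{3n-1}$-dominating. They obtain the ratio $\frac45$ for $n\le4$, and $1-\epsilon$ for $n=2$. They leave the following question open.

\begin{question}\label{Q1}
For additive valuations over goods, how large can $\rho$ be for a $\rho$-dominating share that meets all three requirements?
\end{question}

There is a natural ceiling. Let $\alpha_n$ be the largest $\alpha$ such that every instance with $n$ agents has an allocation giving each agent $\alpha$ times her MMS, and let $\alpha^*=\inf_n\alpha_n$. Feasibility alone implies $\rho\le\alpha_n$ for $n$ agents, and $\rho\le\alpha^*$ if one ratio is to hold for all $n$.

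There are two reasons to doubt that the ceiling can be reached. First, $\alpha\cdot\MMS$ is not self-maximizing for any $0<\alpha<1$, and the general repair in~\cite{BF22} is not efficient. Second, a polynomial-time algorithm only knows the MMS approximately, and the ratio $\alpha_n$ seems to leave no room for error. For two agents the second obstacle is real, as $\alpha_2=1$.

\subsection{Our Results}\label{sec:results}

Our main result is that the ceiling is reached.

\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1)$ there is a share for additive valuations over goods, defined for all $n$, that is feasible, self-maximizing, and $\min\{\alpha_n,1-\epsilon\}$-dominating for every $n$. The share, and an allocation that gives every agent her share, can be computed in time polynomial in $n$ and in the size of the valuations.
\end{theorem}

Here $\epsilon$ is not subtracted from $\alpha_n$. It only caps the ratio for those $n$ for which $\alpha_n$ is already within $\epsilon$ of~$1$. As $\alpha^*<1$, we may take $\epsilon=1-\alpha^*$ and obtain an exact answer to Question~\ref{Q1}.

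\begin{corollary}\label{cor:answer}
The largest $\rho$ for which some feasible, self-maximizing and polynomial-time computable share is $\rho$-dominating for all $n$ exists, and equals $\alpha^*$.
\end{corollary}

For each individual $n\ge3$ the answer is $\alpha_n$, and the dependence on the number $m$ of goods is that of sorting.

\begin{theorem}\label{thm:fixed}
There is a share, defined for all $n\ge3$, that is feasible, self-maximizing, and $\alpha_n$-dominating for every $n\ge3$. For some computable function $f$, the share can be computed with $f(n)+O(m\log m)$ operations, and an acceptable allocation with $f(n)+O(nm\log m)$ operations.
\end{theorem}

Known bounds turn these statements into numbers. For general $n$ the ratio rises from $\frac{2n}{3n-1}$ to at least $\frac79$~\cite{HZ25}. For three agents it rises from $\frac45$ to $\alpha_3$, which is at least $\frac{11}{12}$ by~\cite{FN22} and equals $\frac{39}{40}$ by~\cite{FST21,Three26}. For many agents it rises from about $\frac23$ to $1-\epsilon$. Any future lower bound on $\alpha_n$, even a nonconstructive one, applies to our shares with no loss.

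The theorems also have a consequence that does not involve incentives. An $\alpha^*$-MMS allocation can be found in polynomial time, and so can an $\alpha_n$-MMS allocation for every fixed $n\ge3$. We are not aware of an earlier algorithm that reaches the optimal ratio without either losing an $\epsilon$ or being given the MMS partitions.

The room for error that we need comes from the following theorem. We write $v^\dn_K$ for the $K$-th largest value of a good under $v$ (zero if $m<K$).

\begin{theorem}[Surplus theorem]\label{thm:surplus}
For every $n\ge3$ and every positive integer $c$ there is an integer $K$ such that every instance with $n$ additive agents has an allocation $(A_1,\dots,A_n)$ with
\[
v_i(A_i)\;\ge\;\alpha_n\cdot\MMS_n(v_i)+c\cdot v^\dn_{i,K}\qquad\text{for every agent } i .
\]
\end{theorem}

Thus the many small goods that make the MMS hard to compute also create a surplus above the optimal ratio. The surplus pays for merging all goods into $2K$ blocks, and on boundedly many blocks self maximization can be enforced by exhaustive search.

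In Section~\ref{sec:tight} we show that the ratios are best possible and that $n=2$ has to be excluded from Theorem~\ref{thm:fixed}. We also show that no efficient general transformation makes feasible shares self-maximizing unless $\mathrm{P}=\mathrm{NP}$, which answers a second question of~\cite{BF22}.

We do not determine the numbers $\alpha_n$, and the constants in our running times are enormous. We also do not obtain the ratio $\alpha_n$ for all $n\ge 3$ at once in time polynomial in $n$; see Section~\ref{sec:discussion}.

\subsection{Related Work}\label{sec:related}

The framework is that of Babaioff and Feige~\cite{BF22}. Our shares take a maximum, over families of bundles, of the least value of a bundle in the family. This form comes from their ordinal maximin shares and from their proof that every feasible share is dominated by a self-maximizing one. Feige~\cite{Fei25} later introduced the residual maximin share, which is feasible and self-maximizing but NP-hard to compute. Its worst-case ratio to the MMS tends to $\frac23$~\cite{Qin26}. Akrami, Ashuri and Mehlhorn~\cite{AAM26} compute in polynomial time a threshold that lies below it and is at least $\frac{2n}{3n-1}$ times the MMS.

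Much work concerns the values $\alpha_n$. The lower bound for general $n$ went from $\frac23$~\cite{KPW18} to $\frac34$~\cite{GHSSY18}, and after several further steps to $\frac79$, for which Huang and Zhou~\cite{HZ25} give a strongly polynomial algorithm. Upper bounds include $\alpha_3\le\frac{39}{40}$~\cite{FST21}, $\alpha_4\le\frac{20}{21}$~\cite{EG26} and $\alpha_n\le1-\Omega(1/\log n)$~\cite{FG26b}. Feige and Grinberg~\cite{FG26a}, and independently Lin, Liu, Tao, Wu and Zhang~\cite{LLTWZ26}, proved that $\alpha_n$ tends to~$1$. We use the algorithm of~\cite{LLTWZ26} as a black box when $n$ is large. None of these guarantees is a self-maximizing share.

For fixed $n$, Aziz, Rauchecker, Schryen and Walsh~\cite{ARSW16} approximate the best ratio of a given instance within a factor $1-\epsilon$. Feige and Norkin~\cite{FN22} reach $\alpha_n$ when the MMS partitions are given, and the three-agent algorithm of~\cite{Three26} also takes these partitions as input. Our proof of Theorem~\ref{thm:surplus} starts from the \emph{atomic bundles} of~\cite{FN22}, the cells of the common refinement of the MMS partitions. The rounding in Section~\ref{sec:all} follows standard approximation schemes for scheduling and bin packing~\cite{KK82,Woe97}.

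\section{Model}\label{sec:model}

There are $n$ agents and a set $[m]=\{1,\dots,m\}$ of goods. A \emph{valuation} is a vector $v\in\mathbb{R}_{\ge0}^m$, with $v(S)=\sum_{j\in S}v_j$. In algorithmic statements the values are rational, and an \emph{operation} is an addition or a comparison of sums of values, or a step that does not involve the values. An \emph{allocation} is a partition of the goods into $n$ possibly empty bundles. The maximin share is
\[
\MMS_n(v)=\max_{(P_1,\dots,P_n)}\ \min_{k} v(P_k),
\]
where the maximum is over all allocations. A maximizer is an \emph{MMS partition}. An allocation is \emph{$\alpha$-MMS} if it gives every agent $i$ value at least $\alpha\cdot\MMS_n(v_i)$. Since an instance has finitely many allocations, the supremum that defines $\alpha_n$ is attained.

We let $v^\dn$ be the non-increasing rearrangement of $v$, with $v^\dn_j=0$ for $j>m$, and refer to its indices as \emph{ranks}. For a set $I$ of ranks, $v^\dn(I)=\sum_{j\in I}v^\dn_j$.

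\begin{definition}[\cite{BF22}]
A \emph{share} is a function $s(v,n)\le v([m])$ that is invariant under renaming the goods. We write $s(v)$ when $n$ is clear. A bundle $S$ is \emph{acceptable} for $v$ if $v(S)\ge s(v)$, and an allocation is acceptable if every agent's bundle is acceptable for her. The share is \emph{feasible} if every instance has an acceptable allocation. The \emph{implied guarantee} of a report $v'$ to an agent with valuation $v$ is
\[
\hat s_v(v')=\min\{v(S): v'(S)\ge s(v')\}.
\]
The share is \emph{self-maximizing} if $\hat s_v(v')\le\hat s_v(v)$ for all $v,v'$. It is \emph{$\rho$-dominating} for $n$ agents if $s(v,n)\ge\rho\cdot s'(v,n)$ for every $v$ and every feasible share $s'$.
\end{definition}

We use the following results from the literature.

\begin{fact}[{\cite[Sections~3.3 and~5.2]{BF22}}]\label{fact:dom}
Every feasible share is at most the MMS. A share $s$ is $\rho$-dominating for $n$ agents if and only if $s(v,n)\ge\rho\cdot\MMS_n(v)$ for all $v$.
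\end{fact}

\begin{fact}[\cite{KPW18,FN22}]\label{fact:alpha}
We have $\alpha_1=\alpha_2=1$, and $\frac23\le\alpha_n<1$ for every $n\ge3$. The number $\alpha_n$ is rational and can be computed from $n$ in finite time.
\end{fact}

\begin{fact}[\cite{Woe97}]\label{fact:ptas}
For every fixed $\eta>0$ there is a deterministic polynomial-time algorithm that, given $v$ and $n$, partitions the goods into $n$ bundles each worth at least $(1-\eta)\MMS_n(v)$.
\end{fact}

\begin{fact}[{\cite[Theorem~3.1]{LLTWZ26}}]\label{fact:many}
For every fixed $\eta\in(0,1)$ there are an integer $N_\eta$ and a polynomial-time algorithm that finds a $(1-\eta)$-MMS allocation in every additive instance with $n\ge N_\eta$ agents.
\end{fact}

We also need two standard lemmas. The first is the reduction to ordered instances of Bouveret and Lema\^itre~\cite{BL16}.

\begin{lemma}\label{lem:pick}
Let $v_1,\dots,v_k$ be valuations and let $I_1,\dots,I_k$ be disjoint sets of ranks. With $O(km\log m)$ operations one can partition the goods into bundles $A_1,\dots,A_k$ with $v_i(A_i)\ge v_i^\dn(I_i)$ for all $i$.
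\end{lemma}

\begin{proof}
Extend the sets to a partition of $[m]$. For $j=1,\dots,m$, the agent $i$ with $j\in I_i$ takes her best remaining good. Only $j-1$ goods are gone, so she gets at least $v^\dn_{i,j}$ in this step.
\end{proof}

The second says that small goods matter to the MMS mostly through their total value. Its proof is in Appendix~\ref{app:refill}.

\begin{lemma}\label{lem:refill}
Let $v$ be a valuation on a disjoint union $Z\cup T$, let $w$ be a valuation on a disjoint union $Z\cup T'$, and let $\delta,\delta'\ge0$. Suppose that $w_e\ge v_e$ for all $e\in Z$, that $w_e\le\delta$ for all $e\in T'$, and that $w(T')\ge v(T)-\delta'$. Then $\MMS_n(w)\ge\MMS_n(v)-\delta-\delta'$.
\end{lemma}

\section{Shares Defined on Ranks}\label{sec:ranks}

In this section we describe the form common to all our shares. It extends the ordinal maximin shares of~\cite{BF22} from partitions to arbitrary families of sets.

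\begin{definition}
Fix $m$ and $n$. A \emph{menu} $\FF$ is a nonempty collection of nonempty families of subsets of $[m]$. The \emph{share of the menu} is
\[
s_\FF(v)=\max_{F\in\FF}\ \min_{I\in F}\ v^\dn(I).
\]
A family attaining the maximum is \emph{optimal} for $v$. The menu is \emph{compatible} if for all $F_1,\dots,F_n\in\FF$, not necessarily distinct, there are pairwise disjoint sets $I_1\in F_1,\dots,I_n\in F_n$.
\end{definition}

\begin{proposition}\label{prop:menu}
For every menu $\FF$, the function $s_\FF$ is a self-maximizing share. If $\FF$ is compatible then $s_\FF$ is feasible. Given disjoint sets $I_i\in F_i$, where $F_i$ is optimal for $v_i$, an acceptable allocation can be found with $O(nm\log m)$ operations.
\end{proposition}

\begin{proof}
Write $s=s_\FF$. It depends only on $v^\dn$, and $s(v)$ is the value of some bundle. Hence $s$ is a share and $\hat s_v(v)=s(v)$.

Consider a report $v'$, and let $F$ be optimal for $v'$. Choose $I\in F$ minimizing $v^\dn(I)$. Then $v'^\dn(I)\ge s(v')$ and $v^\dn(I)\le s(v)$. Apply Lemma~\ref{lem:pick} to the two valuations $v',v$ and the sets $I,[m]\setminus I$. We get a bundle $S$ with
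\[
v'(S)\ge v'^\dn(I)\qquad\text{and}\qquad v([m]\setminus S)\ge v^\dn([m]\setminus I).
\]
By the first inequality $S$ is acceptable for $v'$. By the second, $v(S)\le v^\dn(I)\le s(v)$. Therefore $\hat s_v(v')\le\hat s_v(v)$.

Finally, if $F_i$ is optimal for $v_i$ and $I_i\in F_i$, then $v_i^\dn(I_i)\ge s(v_i)$. When the sets $I_i$ are disjoint, Lemma~\ref{lem:pick} gives an acceptable allocation.
\end{proof}

It remains to design menus that are compatible, easy to optimize over, and rich enough to give a high value to every valuation.

\section{A Surplus above the Optimal Ratio}\label{sec:surplus}

In this section we prove Theorem~\ref{thm:surplus}. The idea is to glue many goods into one item and to understate its value by some amount $r$. This lowers an agent's MMS by at most $r$, and so lowers her target by at most $\alpha_n r$. The agent who receives the item, however, gains the full amount $r$. She makes a profit of $(1-\alpha_n)r$, which is positive because $n\ge3$.

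The other agents may fall short by as much as $\alpha_nr$, and the profit cannot cover that. But after gluing there are only boundedly many bundles. We can therefore choose the scale of $r$ so that no bundle falls short by an amount comparable to $r$. All shortfalls are then far smaller than $r$, and the profit covers them with something to spare.

\begin{proof}[Proof of Theorem~\ref{thm:surplus}]
Write $\alpha=\alpha_n$, so that $0<\alpha<1$ by Fact~\ref{fact:alpha}. Set
\[
L=\left\lceil\frac{2n}{1-\alpha}\right\rceil,\qquad T=n\cdot2^{n^n}+1,\qquad K=c\cdot n^n\cdot L^T .
\]
By Lemma~\ref{lem:pick} we may assume that $v_i=v_i^\dn$ for all $i$. We may also assume that $m\ge K$, as otherwise any $\alpha$-MMS allocation will do. Let $\mu_i=\MMS_n(v_i)$, and fix an MMS partition for every agent. An \emph{atom} is a nonempty intersection of $n$ bundles, one from each of these partitions. The atoms partition the goods, and there are at most $n^n$ of them.

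\paragraph{Choosing a scale.}
Some atom $X$ contains at least $cL^T$ of the goods $1,\dots,K$. For $t=0,\dots,T$, let $R_t$ consist of the last $cL^t$ goods of $X\cap[K]$. For every agent, $R_t$ is a least valuable subset of $X\cap[K]$ of its size, and
\begin{equation}\label{eq:chain}
c\cdot v_{i,K}\le v_i(R_0)\le v_i(R_1)\le\dots\le v_i(R_T).
\end{equation}
Let $i$ be an agent and let $S$ be a union of atoms, possibly empty. Say that $(i,S)$ \emph{blocks} $t\in\{0,\dots,T-1\}$ if
\[
v_i(R_t)<\alpha\mu_i-v_i(S)\le v_i(R_{t+1}).
\]
By~\eqref{eq:chain}, each pair blocks at most one $t$. There are at most $n2^{n^n}=T-1$ pairs, so some $t$ is not blocked. Fix such a $t$, and put $Q=R_t$ and $E=R_{t+1}$. Then for every agent $i$ and every union of atoms $S$,
\begin{equation}\label{eq:gap}
v_i(S)\ge\alpha\mu_i-v_i(E)\quad\Longrightarrow\quad v_i(S)\ge\alpha\mu_i-v_i(Q).
\end{equation}
Let $D$ consist of the last $2n|Q|$ goods of $E$. This is possible since $|E|=L|Q|\ge 2n|Q|$. These are the least valuable goods of $E$ for every agent, so
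\begin{equation}\label{eq:D}
v_i(D)\le\frac{2n}{L}\,v_i(E)\le(1-\alpha)\,v_i(E).
\end{equation}

\paragraph{The auxiliary instance.}
Consider the instance whose items are the atoms. Agent $i$ values $X$ at $v_i'(X)=v_i(X)-v_i(E)\ge0$, and every other atom $Y$ at $v'_i(Y)=v_i(Y)$. The bundles of her MMS partition are unions of atoms, and only one of them has lost value. Hence $\MMS_n(v_i')\ge\mu_i-v_i(E)$. By the definition of $\alpha$ there is an allocation $(S_1,\dots,S_n)$ of the atoms with
\[
v_i'(S_i)\ge\alpha\mu_i-\alpha\, v_i(E)\qquad\text{for all } i.
\]
Let $h$ be the agent who receives $X$. By~\eqref{eq:D},
\[
v_h(S_h\setminus D)=v_h'(S_h)+v_h(E)-v_h(D)\ge\alpha\mu_h+(1-\alpha)v_h(E)-v_h(D)\ge\alpha\mu_h .
\]
For $i\ne h$ the bundle $S_i$ is disjoint from $D$, and $v_i(S_i)=v_i'(S_i)\ge\alpha\mu_i-v_i(E)$, so~\eqref{eq:gap} applies to it. In both cases,
\begin{equation}\label{eq:short}
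v_i(S_i\setminus D)\ge\alpha\mu_i-v_i(Q).
\end{equation}

\paragraph{Distributing the profit.}
Split $D$ into sets $D_1,\dots,D_n$ of $2|Q|$ goods each. Every $|Q|$ goods of $X\cap[K]$ are worth at least $v_i(Q)$ to agent $i$, so $v_i(D_i)\ge2v_i(Q)$. The bundles $A_i=(S_i\setminus D)\cup D_i$ form an allocation, and by~\eqref{eq:short} and~\eqref{eq:chain},
\[
v_i(A_i)\ge\alpha\mu_i+v_i(Q)\ge\alpha\mu_i+c\cdot v_{i,K}.\qedhere
\]
\end{proof}

\section{An Optimal Share for Each Number of Agents}\label{sec:fixed}

In this section we prove Theorem~\ref{thm:fixed}. The MMS partitions and the atoms of the previous section serve only to prove existence, and the algorithm does not look for those of the input. Fix $n\ge3$, and let $K$ be given by Theorem~\ref{thm:surplus} for $c=2$.

\subsection{Compressing a Valuation}

We keep the top $K$ ranks as singletons, and deal the remaining ranks in round robin order into $K$ further blocks. That is, for $j\in[K]$ let
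\[
G_j=\{j\}\cap[m],\qquad G_{K+j}=\{K+j,\,2K+j,\,3K+j,\dots\}\cap[m].
\]
The \emph{compression} of $v$ is the valuation $\bar v$ on $2K$ items given by $\bar v_j=v^\dn(G_j)$. For any valuation $u$ on $2K$ items, define
\[
\theta(u)=\alpha_n\cdot\MMS_n(u)+2u^\dn_K .
\]
The next lemma shows that the second term makes up for all that is lost in the compression.

\begin{lemma}\label{lem:compress}
For every valuation $v$ we have $\theta(\bar v)\ge\alpha_n\cdot\MMS_n(v)$.
\end{lemma}

\begin{proof}
Adding goods of value zero changes neither side, so assume that $m\ge K$. Let $b_j=\bar v_{K+j}$ for $j\in[K]$. Comparing term by term gives $b_1\ge\dots\ge b_K$. Since $v^\dn_{\ell K+1}\le v^\dn_{\ell K}$ for every $\ell\ge1$, we also have
\[
b_1=\sum_{\ell\ge1}v^\dn_{\ell K+1}\le\sum_{\ell\ge1}v^\dn_{\ell K}=v^\dn_K+b_K .
\]
Under $\bar v$, each of the first $K$ items is worth at least $v^\dn_K$, and each of the last $K$ items is worth at least $b_K$. Hence $\bar v^\dn_K\ge\max\{v^\dn_K,b_K\}\ge b_1/2$.

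Apply Lemma~\ref{lem:refill} to $v^\dn$ and $\bar v$, with $Z=[K]$, $\delta=b_1$ and $\delta'=0$. It gives $\MMS_n(\bar v)\ge\MMS_n(v)-2\bar v^\dn_K$. As $\alpha_n\le1$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}

For $u\in\mathbb{R}_{\ge0}^{2K}$ let $H_u=\{J\subseteq[2K]:u(J)\ge\theta(u)\}$, and let $\HH$ be the collection of all families $H_u$. There are infinitely many vectors $u$, but $\HH$ is finite and depends only on $n$. Our share is
\begin{equation}\label{eq:share}
s^{\mathrm{opt}}(v,n)=\max_{H\in\HH}\ \min_{J\in H}\ \bar v(J).
\end{equation}

\paragraph{Feasibility and self maximization.}
Take any $H_{u_1},\dots,H_{u_n}\in\HH$. Theorem~\ref{thm:surplus}, applied to the instance $(u_1,\dots,u_n)$, gives a partition $(J_1,\dots,J_n)$ of $[2K]$ with $J_i\in H_{u_i}$ for all $i$. In particular, every family in $\HH$ is nonempty. Replace each set $J$ by the set of ranks $\bigcup_{j\in J}G_j$, whose value under $v^\dn$ is $\bar v(J)$. Since the blocks are disjoint, this turns $\HH$ into a compatible menu whose share is~\eqref{eq:share}. By Proposition~\ref{prop:menu}, $s^{\mathrm{opt}}$ is feasible and self-maximizing.

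\paragraph{Domination.}
Choosing $H=H_{\bar v}$ in~\eqref{eq:share} and using Lemma~\ref{lem:compress}, we get
\[
s^{\mathrm{opt}}(v,n)\ge\theta(\bar v)\ge\alpha_n\cdot\MMS_n(v).
\]
By Fact~\ref{fact:dom}, the share is $\alpha_n$-dominating.

\paragraph{Computation.}
The collection $\HH$ can be constructed from $n$ alone. Indeed, by Fact~\ref{fact:alpha} we can compute the rational number $\alpha_n$, and hence $K$. The function $\theta$ is built from rational linear functions by sums, maxima and minima. For a candidate family $H$, the existence of $u\ge0$ with $H_u=H$ is therefore a finite disjunction of systems of weak and strict rational linear inequalities, which is decidable.

Given $v$, we sort the goods, compute $\bar v$, and evaluate~\eqref{eq:share} by exhaustive search. The last step takes a number of operations that depends only on $n$. To allocate, we find an optimal family $H_i\in\HH$ for each agent. We then search the $n^{2K}$ partitions of $[2K]$ for one with $J_i\in H_i$ for all $i$, and apply Proposition~\ref{prop:menu}. This gives the running times in the theorem.\qed

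\section{A Polynomial-Time Share for All Numbers of Agents}\label{sec:all}

The function $f$ of Theorem~\ref{thm:fixed} is far from polynomial, so we use $s^{\mathrm{opt}}$ only for boundedly many values of $n$. For larger $n$, Fact~\ref{fact:many} leaves room for ordinary rounding. To preserve self maximization, we do not simply round the agent's own valuation. Instead she chooses from a list of rounded valuations that is fixed in advance.

\subsection{The Net Share}

The following lemma provides the list. Its proof is in Appendix~\ref{app:net}.

\begin{lemma}\label{lem:net}
Fix an integer $k\ge2$, and let $\eta=1/k$. Given $m$, let $W=k^2m$. In time polynomial in $m$ one can list a nonempty set $\UU\subseteq\{0,\dots,W\}^m$ with the following property. For every $n$ and every valuation $v$ with $\mu=\MMS_n(v)>0$, there is $u\in\UU$ such that
\[
u_j\le\frac{W}{\mu}\,v^\dn_j\quad\text{for all } j\in[m],\qquad\text{and}\qquad \MMS_n(u)\ge(1-5\eta)W .
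\]
\end{lemma}

Given $\epsilon\in(0,1)$, let $k=\lceil7/\epsilon\rceil$, and take $\eta$, $W$ and $\UU$ as in the lemma. For $u\in\UU$, let $\tilde\mu(u)$ be the least value of a bundle in the partition that the algorithm of Fact~\ref{fact:ptas} returns on input $(u,n)$. Thus $(1-\eta)\MMS_n(u)\le\tilde\mu(u)\le\MMS_n(u)$. Put
\[
F_u=\{I\subseteq[m]:u(I)\ge(1-\eta)\tilde\mu(u)\}.
\]
Each $F_u$ contains $[m]$. The \emph{net share} $s^{\mathrm{net}}$ is the share of the menu $\{F_u:u\in\UU\}$.

\begin{proposition}\label{prop:net}
For every fixed $\epsilon\in(0,1)$, the net share is self-maximizing, polynomial-time computable and $(1-\epsilon)$-dominating for all $n$. If $n\le2$ or $n\ge N_\eta$, then it is feasible, and an acceptable allocation can be found in polynomial time.
\end{proposition}

\begin{proof}
Self maximization follows from Proposition~\ref{prop:menu}.

For each $u\in\UU$, the knapsack dynamic program finds, for every integer $z\le mW$, the minimum of $v^\dn(I)$ over the sets $I$ with $u(I)=z$. This takes $O(m^2W)$ operations, and gives $\min_{I\in F_u}v^\dn(I)$ exactly. Going over $\UU$, we obtain the share and an optimal family in polynomial time.

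For domination we may assume that $\mu=\MMS_n(v)>0$. Take $u$ from Lemma~\ref{lem:net}. Every $I\in F_u$ satisfies
\[
v^\dn(I)\ge\frac{\mu}{W}\,u(I)\ge(1-\eta)^2(1-5\eta)\mu\ge(1-7\eta)\mu\ge(1-\epsilon)\mu .
\]

Finally, let $F_{u_i}$ be optimal for agent $i$, and compute a $(1-\eta)$-MMS allocation $(I_1,\dots,I_n)$ of the instance $(u_1,\dots,u_n)$. For $n\ge N_\eta$ this is done by Fact~\ref{fact:many}. For $n=2$, the first agent cuts using Fact~\ref{fact:ptas} and the second chooses. The case $n=1$ is trivial. Since $\tilde\mu(u_i)\le\MMS_n(u_i)$, we have $I_i\in F_{u_i}$, and Proposition~\ref{prop:menu} gives an acceptable allocation.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Given $\epsilon$, take $\eta$ as above and define
\[
s(v,n)=\begin{cases}s^{\mathrm{opt}}(v,n)&\text{if }3\le n<N_\eta,\\[2pt] s^{\mathrm{net}}(v,n)&\text{otherwise.}\end{cases}
\]
Feasibility, self maximization and domination each concern one value of $n$ at a time. They hold by Theorem~\ref{thm:fixed} in the first case, with ratio $\alpha_n$, and by Proposition~\ref{prop:net} in the second, with ratio $1-\epsilon$. In the first case $f(n)$ is bounded by a constant that depends only on $\epsilon$. Hence the share and an acceptable allocation are computed in polynomial time in both cases.\qed

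\section{Tightness}\label{sec:tight}

We first show that the ratios cannot be improved.

\begin{proposition}\label{prop:tight}
No feasible share is $\rho$-dominating for $n$ agents with $\rho>\alpha_n$. For $n=2$, every feasible $\alpha_2$-dominating share is NP-hard to compute.
\end{proposition}

\begin{proof}
By Fact~\ref{fact:dom}, an acceptable allocation for a $\rho$-dominating share is $\rho$-MMS, so feasibility implies $\rho\le\alpha_n$. By the same fact, a feasible $1$-dominating share equals the MMS. Deciding whether $\MMS_2(v)=v([m])/2$ is the \textsc{Partition} problem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:answer}]
Proposition~\ref{prop:tight} gives $\rho\le\alpha^*$. By Fact~\ref{fact:alpha}, $\epsilon=1-\alpha^*$ lies in $(0,1)$. For this $\epsilon$, the share of Theorem~\ref{thm:main} is $\alpha^*$-dominating for all $n$.
\end{proof}

One might hope to get self maximization from a general procedure. Babaioff and Feige~\cite[Section~5.1]{BF22} ask whether a polynomial-time feasible share for additive valuations can always be replaced, efficiently, by a feasible self-maximizing share that dominates it. The answer is negative unless $\mathrm{P}=\mathrm{NP}$.

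\begin{proposition}\label{prop:transform}
For two additive agents there is a feasible polynomial-time share $s$ such that every feasible self-maximizing share $s'\ge s$ is NP-hard to compute.
\end{proposition}

\begin{proof}
Let $O$ be the set of goods whose value under $v$ is an odd integer, and let $s(v)=\min\{v(O),v([m]\setminus O)\}$. This share is at most $\MMS_2(v)$, and hence is feasible. Let $s'\ge s$ be feasible and self-maximizing.

Take a \textsc{Partition} instance of positive integers $a_1,\dots,a_r$ with sum $2t$, where $t$ is an integer. Put $d=2(r+1)$ and $v=(2da_1,\dots,2da_r,d,d)$. We claim that $s'(v)>2dt$ if and only if some $B\subseteq[r]$ has $\sum_{j\in B}a_j=t$.

If there is no such $B$, then $s'(v)\le\MMS_2(v)\le2d(t-1)+2d=2dt$. If there is one, let $v'$ be obtained from $v$ by adding~$1$ to the value of each good in $B\cup\{r+1\}$. Then $s'(v')\ge s(v')=2dt+d$. Every bundle $S$ that is acceptable for $v'$ under $s'$ thus has $v(S)\ge2dt+d-(r+1)>2dt$. By self maximization, every bundle acceptable for $v$ is also worth more than $2dt$. As $v(B)=2dt$, the bundle $B$ is not acceptable for $v$, which means that $s'(v)>2dt$.
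\end{proof}

\section{Discussion}\label{sec:discussion}

For additive goods, requiring a feasible share to be self-maximizing and efficiently computable costs nothing in the worst-case ratio. This holds for every fixed $n\ge3$, and for the ratio taken over all $n$. What remains of Question~\ref{Q1} is the purely existential problem of evaluating $\alpha_n$.

We leave open whether a single share, computable in time polynomial in both $n$ and $m$, can be $\alpha_n$-dominating for every $n\ge3$. Theorem~\ref{thm:fixed} has this ratio with a large dependence on $n$, and Theorem~\ref{thm:main} has polynomial dependence on $n$ but stops at $1-\epsilon$. One difficulty is that no efficient way of computing $\alpha_n$ is known. A first step would be a self-maximizing version of the net share in which the exponent of the running time does not depend on $\epsilon$.

Our bound on $K$ in Theorem~\ref{thm:surplus} is triply exponential in $n$, and it would be interesting to know whether a polynomial bound holds. Finally, the proof uses the fact that one agent can pass her profit to all the others in the form of goods. It does not apply to chores, and we do not know whether the optimal ratio is attained there as well.

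\appendix

\section{Missing Proof from Section~\ref{sec:model}}\label{app:refill}

\begin{proof}[Proof of Lemma~\ref{lem:refill}]
Let $(P_1,\dots,P_n)$ be an MMS partition for $v$. Cut $[0,v(T))$ into consecutive half-open segments of lengths $v(P_1\cap T),\dots,v(P_n\cap T)$. Lay the goods of $T'$ side by side along $[0,w(T'))$, as half-open intervals whose lengths are their values under $w$. Let $T'_k$ consist of the goods whose left endpoint lies in the $k$-th segment.

The intervals of these goods cover the $k$-th segment, except possibly for two pieces. An initial piece may be covered by a single good that starts earlier, and this piece has length at most $\delta$. A final piece may lie beyond $w(T')$, and this piece has length at most $\delta'$. Hence $w(T'_k)\ge v(P_k\cap T)-\delta-\delta'$. The bundles $(P_k\cap Z)\cup T'_k$ are disjoint, and each is worth at least $\MMS_n(v)-\delta-\delta'$ under $w$. Any remaining goods can be added arbitrarily.
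\end{proof}

\section{Missing Proof from Section~\ref{sec:all}}\label{app:net}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
We round both values and ranks to the grid
\[
\Gamma=\{a2^\ell: a,\ell\in\mathbb{Z},\ 0\le a<2k,\ \ell\ge0\}.
\]
The grid contains all non-negative integers below $k$. For each $\ell\ge0$, its elements in $[k2^\ell,k2^{\ell+1})$ are the $k$ multiples of $2^\ell$ in this range. Write $\gfloor{x}$ and $\gceil{x}$ for rounding down and up to $\Gamma$. Then:
\begin{itemize}
\item $\gfloor{x}\ge(1-\eta)x$ for $x\ge k$, and $\gfloor{x}\ge(1-\eta)x-1$ for all $x\ge0$;
\item $\gceil{j}\le(1+\eta)j$ for every positive integer $j$.
\end{itemize}
Entries of a vector beyond position $m$ are read as zero.

\paragraph{The list.}
Let $\UU$ consist of the non-increasing vectors $u\in(\Gamma\cap[0,W])^m$ for which there is $p\in\{0,\dots,m\}$ such that
\begin{enumerate}
\item[(i)] $u_j\ge\eta W/2$ for all $j\le p$, and
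\item[(ii)] $u_{p+j}=u_{p+\gceil{j}}$ for all $j\ge1$.
\end{enumerate}
The zero vector qualifies, with $p=0$. The first $p$ entries of a vector in $\UU$ lie in $\Gamma\cap[\eta W/2,W]$, which has $O(k\log k)$ elements. They are determined by their multiplicities, so there are $(m+1)^{O(k\log k)}$ choices for $p$ and these entries.

By (ii), the remaining entries are determined by the values $u_{p+g}$ for $g\in\Gamma\cap[1,m]$. These form a non-increasing sequence of length $O(k\log W)$ over an alphabet of size $O(k\log W)$. The number of non-increasing sequences of length $a$ over $b$ symbols is at most $2^{a+b}$, which here is $W^{O(k)}$. Hence, for fixed $k$, we can list $\UU$ in time polynomial in $m$.

\paragraph{Rounding a valuation.}
Given $v$ with $\mu=\MMS_n(v)>0$, let $x_j=\min\{W,\frac{W}{\mu}v^\dn_j\}$. Then $\MMS_n(x)\ge W$, because each bundle of an MMS partition of the scaled valuation either contains a capped good or keeps its value. Let $p$ be the number of entries of $x$ that are at least $\eta W$, and let $y_j=x_{p+j}$ for $j\ge1$. Define
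\[
u_j=\gfloor{x_j}\quad\text{for } j\le p,\qquad u_{p+j}=\gfloor{y_{\gceil{j}}}\quad\text{for } 1\le j\le m-p .
\]
The vector $u$ is non-increasing, satisfies (ii), and is at most $x$ in every entry. For $j\le p$ we have $x_j\ge\eta W\ge k$, and so $u_j\ge(1-\eta)x_j\ge\eta W/2$. Thus $u\in\UU$ and $u_j\le\frac W\mu v^\dn_j$ for all $j$.

It remains to bound $\MMS_n(u)$. Let $Y=\sum_{j\ge1}y_j$, and let $\varphi(z)=y_{\lceil z\rceil}$ for real $z>0$, with the usual ceiling. The function $\varphi$ is non-increasing, is bounded by $\eta W$, and has integral $Y$. Therefore
\[
\sum_{j\ge1}y_{\gceil{j}}\ \ge\ \sum_{j\ge1}\varphi\bigl((1+\eta)j\bigr)\ \ge\ \frac{1}{1+\eta}\int_{1+\eta}^{\infty}\varphi(z)\,dz\ \ge\ (1-\eta)Y-\eta W .
\]
The terms with $j>m-p$ in the first sum vanish. Since $m\le\eta W$, it follows that
\[
\sum_{j>p}u_j\ \ge\ (1-\eta)\bigl((1-\eta)Y-\eta W\bigr)-m\ \ge\ (1-2\eta)Y-2\eta W .
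\]
Every entry $u_j$ with $j>p$ is at most $\eta W$. Apply Lemma~\ref{lem:refill} to the valuations $(1-2\eta)x$ and $u$, with $Z=[p]$, $\delta=\eta W$ and $\delta'=2\eta W$. It gives
\[
\MMS_n(u)\ge(1-2\eta)W-3\eta W=(1-5\eta)W.\qedhere
\]
\end{proof}

\end{document}
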